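\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Constant mean curvature surfaces with prescribed Hopf differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\fsu}{\mathfrak{su}_2}
\newcommand{\cmc}{\textsc{cmc}}
\DeclareMathOperator{\diag}{diag}
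\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
Every nonzero holomorphic quadratic differential on an open Riemann surface is the Hopf differential of a conformal constant mean curvature immersion with prescribed forces. On a finitely punctured compact surface, in particular on the cylinder, the immersion can be chosen complete if the differential is integrable at none of the punctures. At an end with nonzero force this condition is also necessary.
\end{abstract}

\maketitle

\section*{Introduction}

We show that the Hopf differential of a non-compact constant mean curvature (\cmc) surface in $\R^3$ can be prescribed arbitrarily. Our starting point is a theorem of Kilian and Schmitt \cite[Theorem~5.1]{KS}, which rests on the generalized Weierstrass representation \cite{DPW}. Let $f=\sum a_kz^k$ be holomorphic on $\C^\times$. If $f$ is real on the real axis and on the unit circle, if $a_0^2-a_{-1}a_1>0$, and if $c>0$ is small, they obtain a \cmc\ cylinder with Hopf differential $cf\,dz^2/z^2$ and two mirror planes. They ask for cylinders without symmetry. Theorem~\ref{thm:main} drops all three hypotheses, and with them the mirror planes. It holds for every holomorphic quadratic differential $Q\not\equiv0$ on every open Riemann surface, and it prescribes the forces as well.

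We also treat completeness, which is not discussed in \cite{KS}. On a finitely punctured compact surface our immersion can be chosen complete if at each puncture $Q$ has a pole of order at least two or an essential singularity. At a puncture with nonzero force this is necessary. Thus $f\,dz^2/z^2$ is the Hopf differential of a complete \cmc\ cylinder of nonzero weight if and only if $f$ tends to zero at neither end. If only the umbilics are prescribed, a complete immersion exists on every open Riemann surface.

Earlier constructions solve the monodromy problem for special potentials. Cylinders with umbilics arise from skew-hermitian or perturbed Delaunay potentials \cite{KMS,DK}. Further surfaces with irregular ends come from symmetric potentials \cite{KKRS} and from the confluent Heun and Bessel equations \cite{KMoS,M}. Recent work proves completeness of perturbed cylindrical ends by bounding the metric \cite{BGKM}, and constructs complete cylinders with vanishing force and torque \cite{HSS}. For spacelike \cmc\ surfaces in Minkowski space, where the Gauss equation obeys a maximum principle, Wan \cite{W} prescribed the Hopf differential on simply connected domains.

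The potential of \cite{KS} cannot serve for all $f$, since the monodromy series computed there forces $a_0^2-a_{-1}a_1\ge0$. We add terms which do not affect the Hopf differential and regard them as controls. Along any arc they steer the solution to a dense subset of the loop group, by a saturation argument in the style of \cite{JK}. The monodromy problem is then solved with the scheme of period dominating sprays and Mergelyan approximation developed for minimal surfaces (see \cite{AFL}). As in Traizet's work \cite{T}, the implicit function theorem is applied in a Banach algebra of loops. For completeness we attach many thin teeth to a compact piece, and lead them through regions where $|Q|$ has much area. The stretching of the teeth is modelled on \cite{FW}, and the deformation of the potential on them is a relative of the one in \cite{LR}.

Our potentials are not explicit, and we do not claim properness. One case of the completeness problem for punctured surfaces remains open. A complete end at which $Q$ is integrable must have trivial monodromy (Proposition~\ref{prop:area}), and we do not know whether such an end can occur at a puncture.

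\section{The generalized Weierstrass representation}

Let $\cA$ be the Sobolev algebra $H^3(\mathbb S^1)\subset C^2(\mathbb S^1)$ of functions of $\lambda=e^{i\theta}$, and let $\cA_+$ consist of those which extend holomorphically to $|\lambda|<1$. The group $\cG=\SL(\cA)$ is connected, because $\SL(\C)$ is simply connected. Let $\cU\subset\cG$ be the subgroup of unitary loops, and $\cB\subset\SL(\cA_+)$ the subgroup of loops which are upper triangular at $\lambda=0$. The Lie algebras are $\fg,\fu,\fb$. We write $E_{12},E_{21}$ for the off-diagonal matrix units, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_\infty$ for its maximum over $|\lambda|=1$. We use the representation of \cite{DPW} in the following form.

1. A \emph{$Q$-potential} is a holomorphic 1-form
\[
\xi=\lambda^{-1}aE_{12}+bE_{21}+\eta ,
\]
where $a,b$ are scalar 1-forms, $a$ has no zeros, $ab=Q$, and $\eta$ has values in $\fb$. This class is preserved by the gauge action $\xi.G=G^{-1}\xi G+G^{-1}dG$ of holomorphic maps $G$ into $\cB$. Let $d\Phi=\Phi\xi$ on the universal cover.

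2. The Iwasawa splitting $\Phi=FB$, with $F\in\cU$, $B\in\cB$ and $\rho=B_{11}|_{\lambda=0}>0$, is unique and real analytic. With a real 1-form $\kappa$ we have
\begin{equation}\label{eq:frame}
F^{-1}dF=\begin{pmatrix}i\kappa&\lambda^{-1}p-\bar q\\ q-\lambda\bar p&-i\kappa\end{pmatrix},
\qquad p=\rho^2a,\quad q=\rho^{-2}b .
\end{equation}

3. Identify $\fsu$ with $\R^3$ by $|X|^2=4\det X$. Then $\psi=(\partial_\theta F)F^{-1}|_{\lambda=1}$ is a conformal immersion with unit normal $\nu=-\frac12F\diag(i,-i)F^{-1}|_{\lambda=1}$ and
\[
|d\psi|=2|p|,\qquad \mathrm{II}=\mathrm I-4\re Q .
\]
So $\psi$ has mean curvature one, which is what \cmc\ means from now on. We call $Q$ the \emph{Hopf differential}. It is a constant multiple of the usual one, and its zeros are the umbilics. Conversely, every conformal \cmc\ immersion of an open Riemann surface has a frame satisfying \eqref{eq:frame} with $pq=Q$.

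For $A\in\fsu$ let $\cU_A$ be the set of unitary loops of the form $1+A\theta^2+o(\theta^2)$. Then $\cU_0$ is a closed subgroup, with Lie algebra $\fu_0$ say. Moreover $\cU_A=\cU_0\exp(|1-\lambda|^2A)$ and $\cU_A\,\cU_{A'}=\cU_{A+A'}$. If the monodromy $M_\gamma$ of $\Phi$ along a loop $\gamma$ lies in $\pm\cU_A$, then $\psi$ closes along $\gamma$. As in \cite{KS}, the vector $A=\frac12\int_\gamma[\psi+\nu,d\psi]$ is the \emph{force} of $\gamma$. The weight of a cylinder is, up to normalization, the length of its force.

We need only a crude lower bound for the metric. Finer ones are in \cite{BGKM}.

\begin{lemma}\label{lem:metric}Let $\Psi=\Phi R$, where $R$ is holomorphic with values in $\SL(\cA_+)$, and let $\phi$ be the coefficient of $\lambda^{-1}$ in $\Psi^{-1}d\Psi$. Then $|d\psi|\ge2\|\phi\|/\|\Psi\|_\infty^2$.
\end{lemma}

\begin{proof}
With $C=(BR)|_{\lambda=0}$ we have $pE_{12}=C\phi C^{-1}$. The maximum principle gives $\|C^{-1}\|=\|C\|\le\|BR\|_\infty=\|\Psi\|_\infty$.
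\end{proof}

Fix a connected open Riemann surface $\Sigma$, a holomorphic quadratic differential $Q\not\equiv0$, and a homomorphism $A:H_1(\Sigma,\mathbb Z)\to\fsu$. Fix also a holomorphic 1-form $\omega$ without zeros, and a point $z_0$ at which we take $\Phi=1$. A $Q$-potential is \emph{standard} if $a=\omega$. For example, the potential of \cite{KS} is standard for $\omega=dz/z$.

\section{Transport along an arc}

Let $\xi$ be a standard potential, and $E$ a smooth compact arc, with parameter $x$, on which $Q\ne0$. A \emph{control} is a continuous $\fb$-valued 1-form $\eta$ on $E$ which vanishes near the endpoints. Its \emph{transport} is the final value of the solution of $d\Phi=\Phi(\xi+\eta)$ which starts at $1$.

\begin{proposition}\label{prop:dense}
The transports of all controls form a dense subset of $\cG$.
\end{proposition}

\begin{proof}
For a subarc $I$ let $\cR(I)$ be the closure of the set of transports along $I$. Transport is continuous in the $L^1$-norm of $\eta$, so $\cR(I)$ contains the transports of all piecewise continuous $\fb$-valued forms. For $X\in\fb$, add $X\,dx/\epsilon$ on an initial or final interval of length $\epsilon\to0$. This shows that $\cR(I)$ is invariant under left and right multiplication by $\exp X$.

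Let $\cH$ be the set of loops whose distance to $\cR(I)$ tends to zero as $|I|\to0$, uniformly in the position of $I$. It is closed, it contains $\exp\fb$, and halving $I$ shows that it is a semigroup. Put $U(h)=1+hE_{12}$ and $L(h)=1+hE_{21}$. If $\eta$ cancels the $\fb$-part of $\xi$, the transport along $I$ is
\[
T=1+|I|\,(\lambda^{-1}a_IE_{12}+b_IE_{21})+O(|I|^2),
\]
where the numbers $a_I,b_I$ are bounded and bounded away from zero. Given $t\in\C^\times$, conjugate $T$ by $\diag(d,1/d)\in\exp\fb$. For $d^2=t/(|I|a_I)$ the result is $U(t/\lambda)+O(|I|)$, and for $d^2=|I|b_I/t$ it is $L(t)+O(|I|)$.

Hence $\cH$ contains the group generated by $U(\lambda^{-1}\cA_+)$ and $L(\cA_+)$. For invertible $h$ put $W(h)=U(h)L(-1/h)U(h)$, so that $W(h)W(-1)=\diag(h,1/h)$. Taking $h=1/\lambda$ shows that this group contains $\Lambda=\diag(1/\lambda,\lambda)$. Conjugation by powers of $\Lambda$ gives $U(h),L(h)\in\cH$ for all Laurent polynomials $h$, and then for all $h\in\cA$ by density. By Gaussian elimination these loops generate a neighbourhood of $1$, so $\cH=\cG$.

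Finally, use controls supported in a short initial subarc of $E$. If $T_0$ is the transport of the zero control, this gives $\cH T_0\subset\cR(E)$.
\end{proof}

\section{The monodromy problem}

A compact set in $\Sigma$ is \emph{Runge} if its complement has no relatively compact component. A \emph{Runge domain} is a connected, smoothly bounded compact Runge set with $z_0$ in its interior. Runge domains exhaust $\Sigma$. If $K$ and $L$ are two of them with $K\subset\operatorname{int}L$, then $L$ deformation retracts onto the union of $K$ and finitely many disjoint arcs with both ends on $\partial K$, and this union is Runge. By Bishop's theorem \cite{B}, a function which is continuous on a Runge set and holomorphic in its interior is a uniform limit of holomorphic functions on $\Sigma$. This extends to $\fb$-valued functions, because Fourier partial sums in $\lambda$ converge uniformly on compact subsets of $\fb$.

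Let $S\ni z_0$ be a connected Runge set which is a bordered surface, possibly with arcs attached. Forms on $S$ are understood to be continuous, and holomorphic in the interior. Let $\gamma_1,\dots,\gamma_n$ be free generators of $\pi_1(S,z_0)$. A standard potential $\xi$ is a \emph{solution on $S$} if $M_{\gamma_j}\in\cU_{A(\gamma_j)}$ for all $j$. The same then holds for every loop in $S$. A solution is \emph{regular} if there are scalar forms $\chi_1,\dots,\chi_l$ on $S$ such that the real linear map
\begin{equation}\label{eq:regular}
\fu_0^n\times\fb^l\to\fg^n,\qquad
(u,X)\mapsto\Bigl(u_j+\sum_i\int_{\gamma_j}\chi_i\,\Phi X_i\Phi^{-1}\Bigr)_{j}
\end{equation}
is onto. The sum is the derivative $\dot M_{\gamma_j}M_{\gamma_j}^{-1}$ at $X=0$ for the family
\[
\xi+\chi X=\xi+\sum_i\chi_iX_i .
\]
Surjectivity is an open condition. So we may always take the $\chi_i$ holomorphic on $\Sigma$, and a solution which is close to a regular one along the loops $\gamma_j$ is regular.

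\begin{lemma}\label{lem:stable}
Let $\xi$ be a regular solution on $S$. Let $\xi_N(X)$ be standard potentials on $S$ which are holomorphic in $X\in\fb^l$ and converge to $\xi+\chi X$, uniformly for $X$ in the unit ball. Then there are $X_N\to0$ such that $\xi_N(X_N)$ is a regular solution on $S$ for large $N$. In particular, $\xi$ is a uniform limit of standard potentials on $\Sigma$ which are regular solutions on $S$.
\end{lemma}

\begin{proof}
Let $M_j(X)$ and $M^N_j(X)$ be the monodromies of the two families. The map
\[
(u,X)\mapsto\bigl(\log(e^{u_j}M_j(X)M_j(0)^{-1})\bigr)_j
\]
vanishes at the origin, and its derivative there is \eqref{eq:regular}. Its restriction to the orthogonal complement of the kernel of \eqref{eq:regular} is a local diffeomorphism. By the Cauchy estimates, replacing $M_j(X)$ by $M_j^N(X)$ is a perturbation which tends to zero in $C^1$ near the origin. The perturbed maps therefore have zeros $(u_N,X_N)\to0$, and $M^N_j(X_N)\in\cU_0M_j(0)=\cU_{A(\gamma_j)}$. The last statement follows by approximating the $\fb$-part of $\xi$ with Bishop's theorem.
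\end{proof}

\begin{proposition}\label{prop:extend}
Let $K\subset\operatorname{int}L$ be Runge domains. A standard potential on $\Sigma$ which is a regular solution on $K$ can be approximated, uniformly on $K$, by standard potentials on $\Sigma$ which are regular solutions on $L$.
\end{proposition}

\begin{proof}
Choose $C_1,C_2,C_3\in\SL(\C)$ such that the matrices $C_iE_{12}C_i^{-1}$ span $\fsl(\C)$, and put $V_i=C_i\Lambda$. Then $\sum V_i\fb V_i^{-1}$ contains $\lambda^{-2}\fsl(\cA_+)$. Furthermore $\fg=\fu+\fsl(\cA_+)$, and $\fu$ is the sum of $\fu_0$ and the loops $A_0+A_1\cos\theta+A_2\sin\theta$ with $A_i\in\fsu$. Therefore
\begin{equation}\label{eq:span}
\fu_0+\sum_{i=1}^3V_i\,\fb\,V_i^{-1}=\fg .
\end{equation}

Let $L$ retract onto the union $S$ of $K$ and disjoint arcs. Each arc contributes a new generator $\gamma$, which runs once through it and otherwise stays in $K$. On the arc choose consecutive subarcs $E,E'$ without zeros of $Q$.

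By Proposition~\ref{prop:dense} there is a control on $E$ for which $\Phi$, continued along $\gamma$, is as close as we like to $V_1,V_2,V_3$ at three interior points of $E$. Let $\chi_1,\chi_2,\chi_3$ have integral one and small supports around these points. Add $\chi X$ to the control, and let $P(X)$ be the resulting value of $\Phi$ at the start of $E'$. By \eqref{eq:span}, the map $(U,X)\mapsto UP(X)$ is a submersion on a neighbourhood of $(1,0)$ in $\cU_0\times\fb^3$. The image $\mathcal O$ of this neighbourhood is open in $\cG$.

If $T$ is the transport of a control on $E'$, then $M_\gamma=P(X)TP'$ with a fixed loop $P'$. Fix $M\in\cU_{A(\gamma)}$. By Proposition~\ref{prop:dense} we can choose $T$ with $M(TP')^{-1}\in\mathcal O$, say $M(TP')^{-1}=UP(X)$. For this $X$ we obtain $M_\gamma=U^{-1}M\in\cU_{A(\gamma)}$.

Doing this on every arc yields a solution on $S$ which is unchanged on $K$. The three new forms on an arc affect only the generator through that arc. So \eqref{eq:regular} is block triangular with surjective diagonal blocks, and the solution is regular. Now apply Lemma~\ref{lem:stable} and use $\pi_1(S)=\pi_1(L)$.
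\end{proof}

\section{The comb}

This section and the next are needed only for completeness. A \emph{flat disc} of radius $r$ is an embedded coordinate disc $\{|u|<r\}$ on which $Q=du^2$. We call $Q$ \emph{thick} if every component of the complement of a compact set is either relatively compact, or contains infinitely many disjoint flat discs of some common radius.

In these two sections $Q$ is thick, and $\xi$ is a standard potential on $\Sigma$ which is a regular solution on a Runge domain $K_0$. All constructions are made at every boundary component simultaneously, and we omit the index of the component. The first step makes $\Phi$ unitary along a curve, as in the solution of the Bj\"orling problem in \cite{BD}.

\begin{lemma}\label{lem:gauge}
There are a Runge domain $K$, obtained by attaching collars to $K_0$, and annuli $Z=\{e^{-2\delta}\le|z|\le e^\delta\}$ outside $K_0$ with $K\cap Z=\{|z|\le e^{-\delta}\}$, such that the following holds. The differential $Q$ has no zeros on $Z$. Near $Z$ there are holomorphic maps $G$ into $\cB$ and $H$ into $\SL(\C)$ with
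\begin{equation}\label{eq:gauge}
\xi.G=\begin{pmatrix}c&\lambda^{-1}a\\ b&-c\end{pmatrix}+\lambda\eta,
\qquad \|\Phi GH^{-1}\|_\infty<2 .
\end{equation}
Here $a,b,c$ are scalar forms, $ab=Q$, and $\eta$ has values in $\fsl(\cA_+)$.
\end{lemma}

\begin{proof}
In a conformal collar outside $K_0$ take a circle $|z|=\mathrm{const}$ without zeros of $Q$. The factor $B$ is single valued and real analytic on it. So the restriction of $B^{-1}$ to the circle extends to a holomorphic map $G_1$ into $\cB$, and $\|\Phi G_1\|_\infty<2$ near the circle.

Let $\xi_0$ be the coefficient of $\lambda^0$ in $\xi.G_1$. Take a nonzero solution $y=(y_1,y_2)^t$ of $dy+\xi_0y=0$ which is an eigenvector of the monodromy. The lower left entry of $\xi_0$ is nonzero, so $y_2\not\equiv0$. The map $H=1+(y_1/y_2)E_{12}$ is single valued and meromorphic, and $\xi_0.H$ is lower triangular. Put $G=G_1H$, take for $Z$ a thin nearby annulus without poles of $H$, and rescale $z$.
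\end{proof}

Let $N$ be a large integer. All limits refer to $N\to\infty$, and the constants in $\lesssim$, $\gtrsim$ and $\asymp$ are independent of $N$. For a number $0<\epsilon\le1/N$, to be chosen below, put
\begin{gather*}
h(s)=\cos\tfrac{\pi s}2,\qquad \mu=h+\sqrt{h^2+\epsilon^2},\\
D=\{s=x+iy:\ |x|\le4N^2,\ |y|\le\mu(x)/100\}.
\end{gather*}
On the real axis $0<\mu\le3$ and $\mu\le2\sqrt{h^2+\epsilon^2}$. Hence $h^2+\epsilon^2$ changes by less than a tenth of its value on the disc $|s-x|\le\mu(x)/100$. Since $\mu'/\mu=h'/\sqrt{h^2+\epsilon^2}$, the function $\mu$ extends holomorphically to $D$, where
\[
|\mu'(s)/\mu(s)|\le4/\mu(x),\qquad |\log(\mu(s)/\mu(x))|\le1/25 .
\]
Define
\[
k(s)=iN\int_0^s\mu^{-2}\,ds .
\]
Then $k$ is imaginary on the real axis. On vertical segments $dk=-N\mu^{-2}dy$, and $|\arg\mu^{-2}|\le2/25$. Thus $\re k$ has the sign of $-y$, and
\begin{equation}\label{eq:rek}
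|\re k|\ge\tfrac9{10}\,N|y|/\mu(x)^2 .
\end{equation}

On $Z$ we set $s=z^N$. The \emph{comb} is $S'=K\cup\Omega_0\cup\Omega$, where
\begin{align*}
\Omega_0&=\{z\in Z:\ |s|\le N^{-1}\log N\},\\
\Omega&=\{z\in Z:\ s\in D,\ |s|\ge N^{-1}\log N\}.
\end{align*}
It is $K$ with collars attached, each of which has $2N$ teeth. Note that $|z|\to1$ uniformly on $\Omega$. On $\Omega_0$ we have $\mu\to2$, so $|k|\le N|s|/3$. Hence $k\to0$ near $K\cap Z$. On $\Omega_0$, with the integral taken along any radial segment,
\begin{equation}\label{eq:tame}
|e^{\pm2k}|\le N^{2/3},\qquad \int|e^{\pm2k}-1|\,|dz|\lesssim N^{-1/3}\log N .
\end{equation}

Next we lead the teeth through flat discs. Let $\Gamma$ be the union of $[-4N^2,4N^2]$ and the discs $|s-4m|\le3/2$ for integers $|m|\le N^2$. The set $S_0=K\cup\{z\in Z:s\in\Gamma\}$ consists of a collared copy of $K$ and chains of discs joined by arcs. By thickness there is an $r>0$, independent of $N$, such that each component of the complement of $K$ and the annuli contains infinitely many disjoint flat discs of radius $2r$. So there is a smooth embedding $\iota_0:S_0\to\Sigma$ with the following properties. It is the identity near the collared copy of $K$, it is holomorphic near each disc with $\iota_0^*Q=r^2ds^2$, and the images of the arcs avoid the zeros of $Q$.

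We use the Mergelyan theorem for maps into complex manifolds (\cite[Theorem~3.2]{F}, see also \cite{AFL}). It says that such a map, holomorphic near the domains and smooth on the arcs, is a $C^1$-limit of maps which are holomorphic near $S_0$. A close approximation $\iota$ is an embedding near $S_0$. Put
\[
\tau=\iota^*Q/Q
\]
near $S_0\cap Z$. This function has no zeros. For $\iota_0$ it equals $1$ where $|s|\le3/2$, and $r^2N^2s^2\,dz^2/(z^2Q)$ on the discs with $m\ne0$. By approximating closely enough we therefore arrange that:
\begin{itemize}
\item $\iota\to\mathrm{id}$ on a fixed neighbourhood of $K$, and $\tau\to1$ where $|s|\le5/4$;
\item $|\iota^*Q|\ge\frac12r^2|ds|^2$ on the discs $|s-4m|\le5/4$ with $m\ne0$;
\item $|\tau|\gtrsim1$ and $|d\tau/\tau|\lesssim|ds|$ where $|s|\ge1/N$ and $|s-4m|\le5/4$ for some $m$.
\end{itemize}

Only now do we choose $\epsilon$. At the points of $D$ outside the discs $|s-4m|\le5/4$ we have $\mu(x)\le\epsilon$. So for small $\epsilon$ the embedding $\iota$ is defined near $S'$, and
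\begin{equation}\label{eq:tau}
|\tau|\gtrsim|\mu|,\qquad |d\tau/\tau|\lesssim|ds/\mu|\qquad\text{on }\Omega .
\end{equation}

Finally, let $\varphi=\exp(-2\int c)$. We define a single valued holomorphic function $g$ on $\Omega_0\cup\Omega$ and a holomorphic form $\beta$ on $Z$ by
\begin{equation}\label{eq:g}
d(\varphi g)=\varphi\,(e^{-2k}b-\beta).
\end{equation}
If $\varphi$ is multivalued, take $\beta=b$ and the constant of integration which makes $g$ single valued. Otherwise take $\beta=b+t\varphi^{-1}dz/z$, with the constant $t$ which cancels the period, and let $g$ vanish at a point of the inner boundary of $Z$. In both cases the constant is a fixed multiple of the integral of $\varphi(e^{-2k}-1)b$ over the inner boundary, so it tends to zero. Thus $\beta\to b$ on $Z$, and $g\to0$ on $\Omega_0$ by \eqref{eq:tame}. Also $g\to0$ on the rays in $\Omega$ where $s$ is real, since their length tends to zero and $|e^{-2k}|=1$ on them.

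\begin{lemma}\label{lem:comb}
Fix $\delta_0>0$. Consider paths in $\Omega$ which start at a point $z_*\in\Omega\cap\Omega_0$ and end on $\partial S'$ or on the circle $|z-z_*|=\delta_0$. The infimum of their lengths in the metric
\[
d\ell=|\tau e^{2k}|\,(1+|g|^2)\,|dz|
\]
tends to infinity with $N$.
\end{lemma}

\begin{proof}
Put $w=dz/dk=z\mu^2/(iN^2s)$. On $\Omega$, the estimates for $\mu$ and \eqref{eq:tau} give
\begin{equation}\label{eq:w}
|\mu|^2N^{-4}\lesssim|w|\lesssim N^{-1},\qquad
\frac{d\log w}{dk}\to0,\qquad \frac{d\log\tau}{dk}\to0 .
\end{equation}
We first show that
\begin{equation}\label{eq:glower}
1+|g|\gtrsim|we^{-2k}|\qquad\text{on }\Omega .
\end{equation}
This is clear where $y\le0$. From a point $z$ with $y>0$, descend vertically in the $s$-plane to the first point $z_1$ which lies in $\Omega_0$ or has $y=0$. At $z_1$ both $g$ and $we^{-2k}$ are bounded. The length of the segment in the coordinate $z$ is $O(1/\log N)$.

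Normalize $\varphi(z_1)=1$, and put $P=\varphi\,(b/dz)\,we^{-2k}$. Then $dP=(-2+o(1))P\,dk$ by \eqref{eq:w}. On the way up from $z_1$ to $z$ this gives $d|P|\ge|P||dk|$, so $\int|P||dk|\le|P(z)|$. By \eqref{eq:g},
\[
(\varphi g)(z)=\int_{z_1}^zP\,dk+O(1)=\bigl(-\tfrac12+o(1)\bigr)P(z)+O(1),
\]
which proves \eqref{eq:glower}.

It follows that
\[
d\ell\gtrsim\Theta\,|dk|,\qquad\text{where}\quad
\Theta=|\tau|\bigl(|w||e^{2k}|+|w|^3|e^{-2k}|\bigr).
\]
By \eqref{eq:w} we have $|d\Theta|\le3\Theta|dk|$, and hence also $d\ell\gtrsim|d\Theta|$. By \eqref{eq:tame}, $\Theta(z_*)\to0$. There are three ways for the path to end.

Suppose it ends where $|y|=\mu(x)/100$. Put $t=N/\mu(x)\ge N/3$. By \eqref{eq:rek}, \eqref{eq:tau} and \eqref{eq:w}, at the endpoint
\[
\Theta\gtrsim\mu(x)^7N^{-12}e^{t/60}\gtrsim t^{-12}e^{t/60}\to\infty .
\]

Suppose it ends where $|x|=4N^2$. Then it crosses $N^2-1$ of the pieces $|x-4m|\le1/2$ with $m\ne0$. Since $\Theta\ge2|\tau||w|^2$, on these pieces
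\[
d\ell\gtrsim|\iota^*Q|/|dk|\gtrsim|ds|/N .
\]
So the length is $\gtrsim N$.

Suppose it ends on $|z-z_*|=\delta_0$. Since $|z|\to1$, the argument of $s$ changes by at least $N\delta_0/2$. So $s$ crosses the sector $|\arg s+\pi/2|\le\pi/4$ a number of times which is $\gtrsim N$, and each crossing has length $\gtrsim1/N$ in the coordinate $z$. In the sector $|x|\le-y\le3/100$. Hence $\tau\to1$ there, and $\re k\ge\frac1{15}\log N$ by \eqref{eq:rek}. So the length is $\gtrsim N^{2/15}$.
\end{proof}

\section{The barrier}

We now put a potential on the comb. The constant $1/100$ in the next proposition does not depend on $\xi$ or $K_0$, and this is the purpose of the gauge in Lemma~\ref{lem:gauge}.

\begin{proposition}\label{prop:barrier}
The potential $\xi$ can be approximated, uniformly on $K_0$, by standard potentials on $\Sigma$ with the following property. Each is a regular solution on some Runge domain $L$ with $K_0\subset\operatorname{int}L$, and every path from $K_0$ to $\partial L$ has induced length greater than $1/100$.
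\end{proposition}

\begin{proof}
\emph{The potential.} Put $J=1+gE_{21}$. For a $\fb$-valued form $v$ on $Z$, define on $\Omega_0\cup\Omega$
\[
\Xi(v)=\begin{pmatrix}c&0\\ e^{-2k}b&-c\end{pmatrix}
+\tau e^{2k}\,(\lambda^{-1}aE_{12}+v)+\lambda J^{-1}\eta J .
\]
This is an $\iota^*Q$-potential. Let $\Delta=\diag(\vartheta,1/\vartheta)$, where $\vartheta^2=\tau e^{2k}\omega/\iota^*\omega$ and $\vartheta\to1$ near $K\cap Z$. This root is single valued, because $\Omega_0\cup\Omega$ retracts onto $K\cap Z$. The coefficient of $\lambda^{-1}$ in $\Xi(v).(G^{-1}\Delta)$ is $\iota^*\omega\,E_{12}$, as it is for $\iota^*\xi$. Near $K\cap Z$ we have $k,g\to0$ and $\tau\to1$. So \eqref{eq:gauge} gives
\[
\Xi(v).(G^{-1}\Delta)=\iota^*\xi+GvG^{-1}+e_N(v)\qquad\text{on }K\cap Z,
\]
where $e_N(v)$ is $\fb$-valued and affine in $v$, and tends to zero uniformly for bounded $v$.

We seek $v$ on $Z$ and a $\fb$-valued form $v'$ on $K$ such that
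\begin{equation}\label{eq:glue}
\Xi(v).(G^{-1}\Delta)=\iota^*(\xi+\chi X)+v'\qquad\text{on }K\cap Z .
\end{equation}
In the supremum norms, the operator $(v,v')\mapsto(GvG^{-1}-v')|_{K\cap Z}$ has a bounded right inverse. This is the additive Cousin problem, solved with a cut-off function and a Cauchy--Green integral. By a Neumann series, the operator still has uniformly bounded right inverses after the linear part of $e_N$ is added. The pair $v=G^{-1}(\chi X)G$, $v'=0$ solves \eqref{eq:glue} up to an error which tends to zero. We thus obtain exact solutions, affine in $X$, with
\[
v=G^{-1}(\chi X)G+o(1),\qquad v'=o(1)
\]
uniformly for $X$ in the unit ball.

The two sides of \eqref{eq:glue} define a potential on $S'$. Its image under $\iota$ is a standard potential $\xi_N(X)$ on $S=\iota(S')$. The set $S$ is $K_0$ with collars attached, so it is Runge and has the same fundamental group. On $K_0$ we have $\xi_N(X)\to\xi+\chi X$. By Lemma~\ref{lem:stable} there are $X_N\to0$ such that $\xi_N(X_N)$ is a regular solution on $S$. For this choice $v\to0$ on $Z$.

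\emph{The length.} Let $\Phi_N$ and $\psi_N$ be the solution and the immersion given by $\xi_N(X_N)$, pulled back to $S'$. Put $Y=\Phi_N\Delta^{-1}GJ^{-1}$. By \eqref{eq:g},
\begin{gather*}
Y^{-1}dY=\zeta+\tau e^{2k}J(\lambda^{-1}aE_{12}+v)J^{-1},\\
\text{where}\quad \zeta=\begin{pmatrix}c&0\\ \beta&-c\end{pmatrix}+\lambda\eta .
\end{gather*}
By \eqref{eq:tame}, $Y^{-1}dY-\xi.G$ tends to zero in $L^1$ on the radial segments of $\Omega_0$. Moreover $Y\to\Phi G$ on a fundamental domain over $K\cap Z$, and the monodromy of $Y$ is unitary. So \eqref{eq:gauge} gives $\|YH^{-1}\|_\infty\le2$ on $\Omega_0$ for large $N$.

Take a path in $S'$ from $K$ to $\partial S'$. Let $z_*$ be its last point in $K\cup\Omega_0$, and put $H_*=H(z_*)$. The form $\zeta$ is holomorphic on all of $Z$, has values in $\fsl(\cA_+)$, and is bounded independently of $N$. Let $R$ solve $dR=R\zeta$ with $R(z_*)=H_*$. There is a $\delta_0>0$, independent of $N$ and $z_*$, such that $\|RH_*^{-1}\|_\infty\le2$ for $|z-z_*|\le\delta_0$. Follow the path from $z_*$ until it first meets $\partial S'$ or the boundary of this disc. Let $\sigma$ be its arclength in the metric
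\[
d\sigma=|\tau e^{2k}a|\,\|H_*JE_{12}J^{-1}H_*^{-1}\| .
\]
Since $\|JE_{12}J^{-1}\|=1+|g|^2$, we have $d\sigma\asymp d\ell$. By Lemma~\ref{lem:comb}, $\sigma$ reaches the value $1$ on every such path once $N$ is large.

Now put $\Psi=YR^{-1}$. Then $\|\Psi(z_*)\|_\infty\le2$ and
\[
\Psi^{-1}d\Psi=\tau e^{2k}\,RJ(\lambda^{-1}aE_{12}+v)J^{-1}R^{-1}.
\]
As $\|J\|^2\le2+|g|^2$ and $v\to0$, we have $\|\Psi^{-1}d\Psi\|_\infty\le5\,d\sigma$ for large $N$. Hence $\|\Psi\|_\infty\le2e^{5\sigma}$. The bound $\|RH_*^{-1}\|\le2$ also holds at $\lambda=0$, so the coefficient of $\lambda^{-1}$ in $\Psi^{-1}d\Psi$ has norm at least $d\sigma/4$. By Lemma~\ref{lem:metric},
\[
\int|d\psi_N|\ge\frac18\int_0^1e^{-10\sigma}d\sigma>\frac1{81}.
\]

Fix a large $N$. By Lemma~\ref{lem:stable}, approximate $\xi_N(X_N)$ on $S$ by a standard potential on $\Sigma$ which is a regular solution on $S$. The metric depends continuously on the potential, so the lengths stay above $1/100$. Take for $L$ a smooth thickening of $S$.
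\end{proof}

\section{Surface construction}

We apply Propositions~\ref{prop:extend} and~\ref{prop:barrier} in turn along an exhaustion. A limit of standard potentials is standard, so the limit is automatically an immersion with Hopf differential $Q$.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a connected open Riemann surface, $Q\not\equiv0$ a holomorphic quadratic differential on $\Sigma$, and $A:H_1(\Sigma,\mathbb Z)\to\R^3$ a homomorphism. Then there is a conformal immersion $\Sigma\to\R^3$ of mean curvature one with Hopf differential $Q$ and force $A$. If $Q$ is thick, the immersion can be chosen complete.
\end{theorem}

\begin{proof}
Let $L_0$ be a closed disc around $z_0$. Any standard potential $\xi_0$ on $\Sigma$ is a regular solution on $L_0$. Suppose that $\xi_j$ is a standard potential on $\Sigma$ and a regular solution on a Runge domain $L_j$. Choose a Runge domain whose interior contains $L_j$ and the $j$-th set of a fixed exhaustion. Apply Proposition~\ref{prop:extend} to pass to this domain and then, if $Q$ is thick, apply Proposition~\ref{prop:barrier}.

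This gives $\xi_{j+1}$ and $L_{j+1}$, with $\xi_{j+1}$ as close to $\xi_j$ on $L_j$ as we like. In the thick case every path from $L_j$ to $\partial L_{j+1}$ has length greater than $1/100$ in the metric of $\xi_{j+1}$.

Make the successive changes so small that $\xi_j$ converges locally uniformly to a standard potential $\xi$, whose line element on $L_j$ is at least half that of $\xi_j$ for every $j$. The sets $\cU_{A(\gamma)}$ are closed, so $\xi$ is a solution on each $L_j$. Its immersion therefore descends to $\Sigma$, with Hopf differential $Q$ and force $A$. In the thick case a divergent path crosses $L_{j+1}\setminus L_j$ for all large $j$, and each crossing has length at least $1/200$.
\end{proof}

Thickness can be checked by the classical argument for Bloch's theorem.

\begin{lemma}\label{lem:bloch}
If $Q=f\,du^2$ on a coordinate disc $|u|\le1$ and $f(0)\ne0$, then this disc contains a flat disc of radius $|f(0)|^{1/2}/80$.
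\end{lemma}

\begin{proof}
Let $u_1$ maximize $(1-|u|)^2|f(u)|$, and put $t=1-|u_1|$. Then $|f|\le4|f(u_1)|$ for $|u-u_1|\le t/2$. The Schwarz lemma gives $|f/f(u_1)-1|\le1/2$ for $|u-u_1|\le t/20$, so $\int\sqrt f\,du$ is univalent there. By Koebe's theorem its image contains a disc of radius $t|f(u_1)|^{1/2}/80\ge|f(0)|^{1/2}/80$.
\end{proof}

\begin{corollary}\label{cor:punctures}
Let $\Sigma$ be a compact Riemann surface with a nonempty finite set removed. If at each puncture $Q$ has a pole of order at least two or an essential singularity, then for every $A$ there is a complete conformal \cmc\ immersion with Hopf differential $Q$ and force $A$. If $A$ is nonzero on the loop around each puncture, this condition on $Q$ is also necessary.
\end{corollary}

\begin{proof}
Write $Q=f\,dz^2/z^2$ near a puncture $z=0$. The condition says that $f$ does not tend to zero. Choose points tending rapidly to $0$ at which $|f|$ is bounded below, and apply Lemma~\ref{lem:bloch} to the unit discs around them in the coordinate $\log z$. This shows that $Q$ is thick. If instead $f\to0$, then $|Q|$ is integrable near the puncture, and necessity follows from Proposition~\ref{prop:area} below.
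\end{proof}

For $\Sigma=\C^\times$, the theorem and the corollary read as follows.

\begin{corollary}
For every holomorphic $f\not\equiv0$ on $\C^\times$ there are \cmc\ cylinders of every weight with Hopf differential $f\,dz^2/z^2$. A complete one of any given nonzero weight exists if and only if $f$ tends to zero neither at $0$ nor at $\infty$.
\end{corollary}

If we ask only for the umbilics, no condition remains.

\begin{corollary}
Every connected open Riemann surface has a complete conformal \cmc\ immersion with prescribed force, whose umbilics form a prescribed closed discrete set with prescribed orders.
\end{corollary}

\begin{proof}
By the Weierstrass theorem there is a holomorphic quadratic differential $Q_0$ with the required zeros. Take an exhaustion by Runge domains $K_j\subset\operatorname{int}K_{j+1}$. In each component of $\Sigma\setminus K_j$ choose a coordinate disc $|u|\le1$ in the interior of $K_{j+1}$, whose centre is not a zero of $Q_0$. By interpolation there is a holomorphic function $h$ on $\Sigma$ with $e^hQ_0=du^2$ at all the centres. Then $e^hQ_0$ is thick by Lemma~\ref{lem:bloch}, and Theorem~\ref{thm:main} applies.
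\end{proof}

\section{Ends of finite area}

We still owe the necessity statement in Corollary~\ref{cor:punctures}. The same argument shows that the completeness part of Theorem~\ref{thm:main} fails for some $Q$, whatever the force.

\begin{proposition}\label{prop:area}
Let a conformal \cmc\ immersion be complete at an annular end on which $\int|Q|<\infty$. Then the monodromy of its frame \eqref{eq:frame} around the end is $\pm1$ for all $\lambda$. In particular the force of the end vanishes.
\end{proposition}

\begin{proof}
By completeness, the end carries a smooth proper function $\varrho\ge0$ with bounded gradient. Since $|d\psi|\,|q|=2|Q|$, the coarea formula gives
\[
\int_0^\infty\Bigl(\int_{\varrho=t}|q|\Bigr)dt\le C\int|Q|<\infty .
\]
Every large regular level of $\varrho$ contains a simple closed curve which goes once around the end. So there are such curves $\gamma$ with $\int_\gamma|q|$ arbitrarily small.

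Let $|\lambda|=1$. After conjugation by $\diag(\lambda^{1/2},\lambda^{-1/2})$, the form \eqref{eq:frame} differs from its value at $\lambda=1$ by at most $2|q|$. Both forms are skew-hermitian, so their transports along $\gamma$ differ by at most $2\int_\gamma|q|$. At $\lambda=1$ the transport is $\pm1$, because the immersion closes. Hence the monodromy at $\lambda$ has trace $\pm2$. Being unitary, it equals $\pm1$.
\end{proof}

\begin{corollary}
No complete conformal \cmc\ immersion of the annulus $1<|z|<2$ has Hopf differential $dz^2/z^2$.
\end{corollary}

\begin{proof}
Suppose there were one. The transport of \eqref{eq:frame} along $z=\frac32e^{ix}$ is holomorphic in $\lambda\in\C^\times$, so by Proposition~\ref{prop:area} it is identically $\pm1$. Choose the frame with $p=e^u\,dz/z$ and $q=e^{-u}\,dz/z$, where $u$ is real. Put $\lambda=-t^{-2}$, and gauge by $\diag(d,1/d)$ with $d^2=-ite^u$. As $t\to\infty$, the form along the circle becomes
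\[
\bigl(t(E_{12}+E_{21})+O(1)\bigr)\,dx .
\]
For large $t$, every nonzero row solution $y=(y_1,y_2)$ then satisfies
\[
\frac{d}{dx}\re(y_1\bar y_2)=(t+O(1))\,|y|^2>0 .
\]
So $y(2\pi)\ne\pm y(0)$, a contradiction.
\end{proof}

\end{document}
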